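\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\BB}{\mathcal B}
\newcommand{\DR}{\mathcal D_{\mathbb R}}
\newcommand{\Vpl}{\mathcal V_+}

\title{Collapsed triangulations of punctured torus bundles:\\ a short proof of regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danciger found two curves of real solutions to Thurston's gluing equations for a punctured torus bundle with Anosov monodromy, and showed that each of their points regenerates to both hyperbolic and anti de Sitter structures. We give a short proof of his theorem. To each layer of the monodromy triangulation we attach one function of the shapes. A quadratic identity shows that these functions are global coordinates on the relevant set of real shapes, and in these coordinates the solutions of the gluing equations form the diagonal line.
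\end{abstract}

\section{Introduction}

Thurston's gluing equations \cite{Th,NZ} express the condition that a collection of hyperbolic ideal tetrahedra close up around the edges of a triangulated three-manifold. When all of the shapes are real, the tetrahedra are flat, and what they define is a transversely hyperbolic foliation. Such a foliation \emph{regenerates} if the flat tetrahedra are limits of positively oriented ones that glue up to a three-dimensional geometric structure. Danciger \cite{Da14} proved that punctured torus bundles carry two families of foliations that regenerate in both hyperbolic and anti de Sitter (AdS) geometry. His results rest on one theorem about the real solutions of the gluing equations, and the purpose of this article is to give a simpler proof of that theorem.

\subsection{Regeneration results}

Let $M$ be an oriented three-manifold with an ideal triangulation $\mathcal T$ by $N$ tetrahedra. A shape $z\in\RR\setminus\{0,1\}$ labels the three pairs of opposite edges of a tetrahedron by the parameters
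\[
z,\qquad \frac1{1-z},\qquad \frac{z-1}{z}.
\]
Their product is $-1$ and exactly one of them is negative. The \emph{real deformation variety} $\DR$ is the set of $(z_j)\in(\RR\setminus\{0,1\})^N$ such that, around each edge of $\mathcal T$, the parameters have product $1$ and exactly two of them, counted with multiplicity, are negative. The second condition says that the total dihedral angle is $2\pi$. A tangent vector to $\DR$ is \emph{positive} if all of its $z_j$-coordinates are positive.

When $M$ is a punctured torus bundle, each tetrahedron of the monodromy triangulation performs a diagonal exchange, and we let $z_j$ be the parameter on the two diagonals. Write $\epsilon$ for the curve around the puncture, $H(\epsilon)$ for its holonomy, and $\log H(\epsilon)$ for its \emph{signed length}.

\begin{Theorem}[{Danciger \cite[Theorem 1]{Da14}}]\label{main}
Let $M$ be a punctured torus bundle with Anosov monodromy, equipped with its monodromy triangulation. Then
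\[
\Vpl=\{(z_j)\in\DR : z_j>0\text{ for all }j\}
\]
is the union of exactly two connected components $\Vpl^+$, $\Vpl^-$ of $\DR$. Each is a smooth curve with a positive tangent vector at every point, and the signed length of $\epsilon$ is a real-analytic diffeomorphism from each of them onto $\RR$. The two points of length zero are the canonical solutions coming from Sol geometry.
\end{Theorem}

The proof in \cite{Da14} separates the equations into fan equations and four-valent equations and studies their Jacobian block by block. It gets a first solution from Sol geometry, checking the angle condition by a study of parallelograms around an edge. It then derives a product formula for a power of $H(\epsilon)$, and follows a divergent path of solutions to see that every length occurs.

We replace these steps by one. We write down an expression $\Lambda_j$ for the length of $\epsilon$ as measured in the $j$th layer of the triangulation. The gluing equations become $\Lambda_1=\dots=\Lambda_N$, and a quadratic identity (Lemma~\ref{key}) shows that $(\Lambda_1,\dots,\Lambda_N)$ is a diffeomorphism onto $\RR^N$. Existence, connectedness, smoothness and the parameterization by length follow simultaneously. Positivity then takes a few lines. Sol geometry is needed only to give a name to the points of length zero.

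\subsection{Geometric transitions}

For completeness we also derive the geometric consequence, which combines the regeneration and transition theorems of \cite{Da14}.

\begin{Theorem}[Danciger]\label{transition}
Let $\mathcal F$ be the transversely hyperbolic foliation defined by a point of $\Vpl$. There is a continuous path $\mathcal P_t$ of real projective structures on $M$, defined for small $|t|$ and realizing $\mathcal T$ by positively oriented ideal tetrahedra, such that
\begin{itemize}
\itemsep0em
\item for $t>0$, $\mathcal P_t$ is conjugate to a hyperbolic structure $\mathcal H_t$;
\item $\mathcal P_0$ is a half-pipe structure;
\item for $t<0$, $\mathcal P_t$ is conjugate to an AdS structure $\mathcal A_{|t|}$.
\end{itemize}
Both $\mathcal H_t$ and $\mathcal A_t$ collapse to $\mathcal F$ as $t\to0^+$.
\end{Theorem}

As in \cite{Da14}, continuity and collapse refer to the tetrahedra and their face pairings.

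\subsection{Some related literature}

The closest earlier work is \cite{Da14}. The two sign patterns of Section~\ref{variety} and the solutions of Section~\ref{sol} are taken from there, and Section~\ref{s:trans} is a condensed form of the construction given there. Our positivity argument is the usual proof of the Perron--Frobenius theorem; Danciger's also exploits a Jacobian with this sign structure. No result of \cite{Da14} is assumed. Half-pipe geometry was introduced in \cite{Da13}. Regeneration from Sol is due to Heusener--Porti--Su\'arez \cite{HPS}, and was extended to a class of pseudo-Anosov mapping tori by Kozai \cite{Ko}.

The monodromy triangulation goes back to Floyd--Hatcher \cite{FH}. Our sums over the tetrahedra on one side of a layer are shear coordinates, and play the part that pleating angles play in Gu\'eritaud's work \cite{Gu}. Deducing global invertibility from a sign condition on a linear system is a classical device in the theory of nonlinear networks \cite{Du,SW}. Quadratic forms that are monotone along orbits are a standard tool in hyperbolic dynamics \cite{Le}, and Choi \cite{Ch} used a definiteness argument to prove smoothness at positively oriented complex solutions. The contribution here is the identity of Lemma~\ref{key} and its use to solve the real equations globally.

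\bigskip
\noindent{\bf Organization of the paper.}
Section~\ref{s:trans} applies to any ideal triangulation and reduces Theorem~\ref{transition} to Theorem~\ref{main}. Section~\ref{s:bundles}, which does not depend on it, proves Theorem~\ref{main}. The core of the argument is in Sections~\ref{equations}--\ref{positive}.

\section{Geometric transitions via triangulations}\label{s:trans}

For $c\in\RR$ let $\BB_c=\RR+\RR\kappa$ with $\kappa^2=c$. Put $\overline{a+b\kappa}=a-b\kappa$ and $|w|^2=w\bar w$, and call $b$ the imaginary part of $a+b\kappa$. Identify $\RR^4$ with the Hermitian matrices
\[
X=\begin{pmatrix}x_1+x_2&x_3-x_4\kappa\\ x_3+x_4\kappa&x_1-x_2\end{pmatrix},
\qquad \det X=x_1^2-x_2^2-x_3^2+cx_4^2 .
\]
Matrices $A$ over $\BB_c$ with $|\det A|^2>0$ act by $X\mapsto AXA^*$ on the region $\XX_c=\{\det X>0\}$ of $\RR P^3$. For $c=-1,0,1$ these are the projective models of hyperbolic, half-pipe and AdS geometry. For $c\ne0$, multiplying $x_4$ by $\sqrt{|c|}$ conjugates $\XX_c$ and its group to the model with parameter $c/|c|$. A vector $\xi\in\BB_c^2$ with $\xi\xi^*\neq0$ gives an ideal point $[\xi\xi^*]$. We write $\infty$ for the point given by $(1,0)$, and $w$ for the point given by $(w,1)$.

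\begin{Proposition}\label{regen}
Let $z(h)$ be a real-analytic path in $\DR$ with $z_j'(0)>0$ for all $j$. Then the conclusion of Theorem~\ref{transition} holds for the foliation defined by $z(0)$.
\end{Proposition}

\begin{proof}
Substitute $\kappa$ for $h$ in the Taylor series of $z_j$. For small $c$ this gives
\[
w_j=a_j(c)+b_j(c)\kappa\in\BB_c,\qquad a_j(0)=z_j(0),\quad b_j(0)=z_j'(0)>0,
\]
with $a_j,b_j$ analytic. The edge equations are identities between power series in $h$, so the $w_j$ satisfy them. For small $c$, the numbers $|w_j|^2$, $|1-w_j|^2$ and $b_j(c)$ are positive. Hence $1/(1-w_j)$ and $(w_j-1)/w_j$ also have positive square-norm and positive imaginary part.

Let $\xi_1,\dots,\xi_4$ be the above vectors for $\infty,0,1,w_j$. In the formula
\[
\det\sum_i t_i\,\xi_i\xi_i^*=\sum_{i<k}t_it_k\,|\det(\xi_i,\xi_k)|^2
\]
each coefficient is $1$, $|w_j|^2$ or $|1-w_j|^2$. So the four points span an ideal tetrahedron in $\XX_c$, which is nondegenerate and positively oriented because $b_j(c)>0$. Glue faces by the unique M\"obius transformations that match their vertices. The matrices $\left(\begin{smallmatrix}0&w\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$ realize generators of the even permutations of the vertices, so the six edges carry the usual parameters. The vertices and the face pairings vary continuously with $c$.

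Place an edge of $\mathcal T$ at $\infty0$. The tetrahedra around it develop with vertices $\infty,0,\pi_{i-1},\pi_i$, where $\pi_0=1,\pi_1,\dots,\pi_n=1$ are the partial products of the parameters at that edge. In cross-section they are the sectors of the plane $\BB_c$ spanned by consecutive $\pi_i$. Each sector is positively oriented with angle less than $\pi$, since it is the image of the sector from $1$ to $\pi_i/\pi_{i-1}$ under a linear map of determinant $|\pi_{i-1}|^2>0$. For small $c$, the real parts of the $\pi_i$ change sign exactly twice, by the angle condition at $z(0)$. Thus the sectors wind exactly once around the origin, and we obtain a structure on $M$ modeled on $\XX_c$.

Let $\mathcal P_t$ be this structure for $c=-t|t|$. For $t\neq0$, rescaling $x_4$ turns it into a hyperbolic or AdS structure whose shapes have real part $a_j(c)$ and imaginary part $|t|\,b_j(c)$. As $t\to0$ these tend to $z_j(0)$, so the tetrahedra and face pairings tend to the flat ones defining $\mathcal F$.
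\end{proof}

Theorem~\ref{transition} follows from Theorem~\ref{main} and Proposition~\ref{regen}.

\section{Punctured torus bundles}\label{s:bundles}

\subsection{The monodromy triangulation}

Let $T=(\RR^2\setminus\ZZ^2)/\ZZ^2$, and let $M$ be the mapping torus of an Anosov element $\phi\in\mathrm{SL}(2,\ZZ)$. We recall the construction of $\mathcal T$ from \cite[Section 3]{Gu}. The axis of $\phi$ crosses a bi-infinite sequence of Farey triangles, which correspond to ideal triangulations $\tau_j$ of $T$, called \emph{layers}. Each layer has three edges. The layer $\tau_j$ is obtained from $\tau_{j-1}$ by exchanging a diagonal $d_j$ for a diagonal $e_j$, and this exchange is realized by a tetrahedron $\Delta_j$ with bottom edge $d_j$ and top edge $e_j$. Each of the other two pairs of opposite edges of $\Delta_j$ is identified with one of the two edges common to $\tau_{j-1}$ and $\tau_j$. We call these two edges the \emph{sides} of $\Delta_j$.

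The $\Delta_j$ triangulate $T\times\RR$, and $M$ is the quotient by a map that acts as $\phi$ on $T$ and shifts indices by $N$. This description holds for either sign of the trace of $\phi$. We use two properties of the sequence of layers:
\begin{enumerate}
\itemsep0em
\item[(a)] it does not backtrack, that is, $d_{j+1}\neq e_j$;
\item[(b)] each edge lies in finitely many layers, and these are consecutive.
\end{enumerate}
By (b), the edges of $T\times\RR$ are the $e_j$, each occurring once. By (a), both $e_{j-1}$ and $d_{j+1}$ are sides of $\Delta_j$. Let $f_j$ be the side of $\Delta_j$ other than $e_{j-1}$. Then $\tau_j=\{e_j,e_{j-1},f_j\}$, and listing the edges of $\tau_{j-1}$ other than $e_{j-1}$ in two ways gives
\begin{equation}\label{edges}
\{d_j,f_j\}=\{e_{j-2},f_{j-1}\}.
\end{equation}
By (b) we cannot have $f_j=f_{j-1}$ for all $j$. Therefore
\begin{equation}\label{hinge}
d_j=f_{j-1}\quad\text{for at least one $j$ in each period.}
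\end{equation}
Shapes are regarded as $N$-periodic sequences, and $\sum_j$ denotes a sum over one period.

\subsection{The real deformation variety}\label{variety}

A connected component of $(\RR\setminus\{0,1\})^N$ is specified by saying where the negative parameter of each tetrahedron lies. Define two such components by
\begin{align*}
C^+&:\ \text{for each $j$, the negative parameter of $\Delta_j$ is on the side $e_{j-1}$};\\
C^-&:\ \text{for each $j$, the negative parameter of $\Delta_j$ is on the side $d_{j+1}$}.
\end{align*}
They are distinct by \eqref{hinge}. The sets $\Vpl^\pm=\DR\cap C^\pm$ are disjoint, and each is open and closed in $\DR$.

\begin{Lemma}\label{two}
$\Vpl=\Vpl^+\cup\Vpl^-$.
\end{Lemma}

\begin{proof}
All $z_j$ are positive on $C^\pm$. Conversely, at a point of $\Vpl$ each tetrahedron has one negative side, and by the angle condition each edge is the negative side of exactly one tetrahedron $\Delta_k$. Call an edge \emph{spent} in $\tau_j$ if $k\le j$. In passing from $\tau_{j-1}$ to $\tau_j$ we remove the spent edge $d_j$, add the unspent edge $e_j$, and spend one side. So the number of spent edges in a layer is constant, and it is $1$ or $2$.

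If it is $2$, the only unspent edge of $\tau_{j-1}$ is $e_{j-1}$, which must therefore be the negative side of $\Delta_j$. If it is $1$, the only spent edge of $\tau_j$ is $d_{j+1}$, which must therefore be the negative side of $\Delta_j$.
\end{proof}

Reading the layers in the opposite order preserves (a) and (b), interchanges top and bottom edges, and interchanges $C^+$ and $C^-$. The arguments of Sections~\ref{equations}--\ref{positive} never use which side carries $1/(1-z_j)$ and which carries $(z_j-1)/z_j$. It therefore suffices to give them for $C^+$.

\subsection{Thurston's equations, layer by layer}\label{equations}

On $C^+$, write the parameters of $\Delta_j$ as
\[
z_j=\exp u_j\ \text{ on $d_j$ and $e_j$},\qquad \exp v_j\ \text{ on $f_j$},\qquad -\exp(-s_j)\ \text{ on $e_{j-1}$}.
\]
Their product is $-1$, so $s_j=u_j+v_j$. The $s_j$ are coordinates identifying $C^+$ with $\RR^N$. In one order or the other, $u_j$ and $v_j$ are the functions $\log(1+\exp s_j)$ and $-\log(1+\exp(-s_j))$. Hence
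\begin{equation}\label{mono}
u_j\text{ and }v_j\text{ are analytic functions of $s_j$ with positive derivative.}
\end{equation}
The angle condition holds everywhere on $C^+$, because the negative parameters around $e_{j-1}$ are just the two from $\Delta_j$.

For an edge $e$ of $\tau_j$, let $S_j(e)$ be the sum of $\log|\cdot|$ over the parameters around $e$ that lie above $\tau_j$, that is, in tetrahedra $\Delta_k$ with $k>j$. Put
\[
p_j=S_j(e_{j-1}),\qquad q_j=S_j(f_j),\qquad \Lambda_j=p_j+q_j-u_j .
\]
An edge of $\tau_j$ other than $e_j$ can occur in a later $\Delta_k$ only as $f_k$ or $d_k$, where it contributes $2v_k$ or $u_k$. So \emph{$p_j$ and $q_j$ are linear forms in $(u,v)$ with nonnegative coefficients}. We regard $p_j$, $q_j$ and $\Lambda_j$ as linear forms on all of $\RR^{2N}$. Since $S_{j-1}(d_j)=u_j$ and $S_{j-1}(f_j)=q_j+2v_j$, equation~\eqref{edges} gives
\begin{equation}\label{rec}
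(u_j,\ q_j+2v_j)=
\begin{cases}
(p_{j-1},\,q_{j-1})&\text{if }d_j=e_{j-2},\\
(q_{j-1},\,p_{j-1})&\text{if }d_j=f_{j-1}.
\end{cases}
\end{equation}
Adding the two entries, we find $\Lambda_{j-1}=u_j+q_j+2v_j-u_{j-1}$. It follows that
\begin{align}
\Lambda_j-\Lambda_{j-1}&=u_{j-1}-2(u_j+v_j)+p_j,\label{diff}\\
\textstyle\sum_j\Lambda_j&=\textstyle\sum_j(q_j+2v_j).\label{sum}
\end{align}

\begin{Proposition}\label{diag}
A point of $C^+$ lies in $\DR$ if and only if $\Lambda_1=\dots=\Lambda_N$. If $h$ is the common value, then $\log H(\epsilon)=-2h$ for a suitable fixed orientation of $\epsilon$.
\end{Proposition}

\begin{proof}
The edge $e_{j-1}$ receives $u_{j-1}$ from $\Delta_{j-1}$, then $-2s_j$ from $\Delta_j$, and then $p_j$ from the later tetrahedra. So the right side of \eqref{diff} is the logarithm of the product of the parameters around $e_{j-1}$. This proves the first claim.

At a solution, the equation of the edge $e_j$ reads $S_j(e_j)=-u_j$, so $h=\sum_{e\in\tau_j}S_j(e)$. The layer $\tau_j$ meets the cusp in a hexagonal edge path representing $\epsilon$, with two vertices for each edge of $\tau_j$. The holonomy of such a path is $(-1)^6$ times the product of the parameters at its vertices on one side of it \cite{NZ}. Using the upper side gives $H(\epsilon)^{\pm1}=\exp(2h)$.
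\end{proof}

\subsection{Global coordinates}

Write $\Lambda=(\Lambda_1,\dots,\Lambda_N):\RR^{2N}\to\RR^N$, and consider the closed cone
\[
K=\{(u,v)\in\RR^{2N}: u_jv_j\ge0\text{ for all }j\}.
\]

\begin{Lemma}\label{key}
The only point of $K$ at which $\Lambda$ vanishes is the origin.
\end{Lemma}

\begin{proof}
Suppose $(u,v)\in K$ and $u_j=p_j+q_j$ for all $j$. Multiplying the two entries of \eqref{rec} gives
\[
p_{j-1}q_{j-1}=u_j(q_j+2v_j)=p_jq_j+q_j^2+2u_jv_j .
\]
Summing over a period,
\[
\sum_j\bigl(q_j^2+2u_jv_j\bigr)=0 .
\]
Hence $q_j=0$ and $p_j=u_j$ for all $j$. Now \eqref{rec} says that $u_j=u_{j-1}$ in the first case and $u_j=0$ in the second. By \eqref{hinge} the second case occurs, so $u=0$ by periodicity. Then $p=q=0$, and \eqref{rec} gives $v=0$.
\end{proof}

Let $\omega(s)=(u(s),v(s))$, and define $\Phi=\Lambda\circ\omega:C^+\cong\RR^N\to\RR^N$.

\begin{Proposition}\label{diffeo}
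$\Phi$ is a real-analytic diffeomorphism onto $\RR^N$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{key} and compactness of the unit sphere, there is $\delta>0$ such that $\|\Lambda(u,v)\|\ge\delta\|u+v\|$ on $K$. By \eqref{mono}, every difference $\omega(s)-\omega(s')$ lies in $K$. Since $u(s)+v(s)=s$, we get
\[
\|\Phi(s)-\Phi(s')\|\ge\delta\,\|s-s'\|\qquad\text{for all }s,s'.
\]
So $\Phi$ is injective, its image is closed, and its derivative is everywhere invertible. By the inverse function theorem the image is also open, hence is all of $\RR^N$, and the inverse is analytic.
\end{proof}

By Propositions~\ref{diag} and~\ref{diffeo}, the gluing equations have rank $N-1$ on $C^+$, and $\Vpl^+$ is the embedded analytic line
\[
s(h)=\Phi^{-1}(h,\dots,h),\qquad h\in\RR,
\]
along which the signed length of $\epsilon$ is $-2h$. Being connected, open and closed, $\Vpl^+$ is a component of $\DR$.

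\subsection{Positive tangent vectors}\label{positive}

\begin{Proposition}\label{pos}
Along $\Vpl^+$ we have $dz_j/dh>0$ for all $j$.
\end{Proposition}

\begin{proof}
Let dots denote $d/dh$, and let $|\cdot|$ denote the entrywise absolute value. Put $\dot\omega=(\dot u,\dot v)$. By \eqref{mono}, $\dot u_j$ and $\dot v_j$ are positive multiples of $\dot s_j$. Thus $|\dot u_j|+|\dot v_j|=|\dot s_j|$ and $|\dot\omega|=d\omega(|\dot s|)$. Differentiating the edge equations gives
\begin{equation}\label{lin}
2\dot s_j=\dot u_{j-1}+p_j(\dot\omega).
\end{equation}
Since $p_j$ has nonnegative coefficients, $2|\dot s_j|\le|\dot u_{j-1}|+p_j(|\dot\omega|)$. By \eqref{diff}, this says that $\Lambda_j(|\dot\omega|)\ge\Lambda_{j-1}(|\dot\omega|)$ for all $j$. A periodic nondecreasing sequence is constant, so these numbers have a common value $a$, and $a\ge0$ by \eqref{sum}. Therefore
\[
d\Phi(|\dot s|)=(a,\dots,a)=d\Phi(a\dot s),
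\]
and so $|\dot s|=a\dot s$. As $\dot s\ne0$, we conclude that all $\dot s_j$ are nonnegative and at least one is positive. By \eqref{lin}, $\dot s_{j-1}>0$ implies $\dot s_j>0$. Hence all $\dot s_j$ are positive, and so are all $\dot z_j=z_j\dot u_j$.
\end{proof}

Together with Lemma~\ref{two} and the symmetry between $C^+$ and $C^-$, this proves all of Theorem~\ref{main} except its last sentence.

\subsection{The solutions of length zero}\label{sol}

Lift $\mathcal T$ to $(\RR^2\setminus\ZZ^2)\times\RR$. The ideal vertices become the points of $\ZZ^2$, and each tetrahedron projects to a parallelogram. Let $r_+,r_-:\RR^2\to\RR$ be the coordinates along the expanding and contracting eigendirections of $\phi$. Both are injective on $\ZZ^2$. The two \emph{Sol solutions} of \cite{Da14} assign to each tetrahedron the cross ratio of the values of $r_+$, respectively $r_-$, at its vertices.

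These shapes are well defined on $M$, because deck transformations act on the values of $r_\pm$ by affine maps. Since they come from a map defined on the vertices, their product around each edge telescopes to $1$. Also $H(\epsilon)=1$, since $\epsilon$ lifts to a closed loop in this cover. It remains to see that they lie in $C^+$ and $C^-$.

Up to translation, the vertices of a parallelogram are sent to $0<b<a<a+b$, where $a$ and $b$ are the lengths of its sides as measured by $|r_\pm|$. The negative parameter of a flat tetrahedron lies on the pair of opposite edges whose endpoints interlace. Here that pair is $[0,a]$, $[b,a+b]$, so it is the longer side.

Conjugate $\phi$ so that $\pm\phi$ is a positive word in $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ \cite[Proposition 2.1]{Gu}. Then for all large $j$ the edges of $\tau_j$ are represented by vectors with nonnegative entries, with $e_j$ the sum of the other two. Up to sign, $r_+$ is the left Perron eigenvector of this positive matrix, so it is positive on these vectors. Hence $e_j$ is the longest edge of $\tau_j$, and in particular it is the longer side of $\Delta_{j+1}$. By periodicity, the $r_+$ solution lies in $C^+$. Replacing $\phi$ by $\phi^{-1}$ reverses the layers and shows that the $r_-$ solution lies in $C^-$. They are therefore the unique points of length zero on $\Vpl^+$ and $\Vpl^-$. This completes the proof of Theorem~\ref{main}.\qed

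\begin{Remark}
The AdS structures with a tachyon of mass $m<0$ in \cite[Section 8]{Da14} are built from two points of $\Vpl^+$ of signed lengths $m$ and $-m$, the first having all of its shapes larger than those of the second. By Propositions~\ref{diag}, \ref{diffeo} and~\ref{pos}, there is exactly one such pair for each $m<0$, namely $s(-m/2)$ and $s(m/2)$. We refer to \cite{Da14} for the description of the singular completion.
\end{Remark}

\end{document}
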